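\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\tw}{\operatorname{tw}}
\newcommand{\F}{\mathbb F}

\begin{document}

\title{A polynomial gain in two-color Ramsey lower bounds\\ for bounded degree hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\gamma=(1+\sqrt2)/2$. For every $k\ge3$ and $\varepsilon>0$, all large $\Delta$ and all $n\ge\Delta^2$, we construct a $k$-uniform hypergraph $H$ with $n$ vertices and maximum degree at most $\Delta$ whose two-color Ramsey number satisfies
\[
        r(H)\ge\tw_{k-1}\bigl(\Delta^{\gamma-\varepsilon}\bigr)\,n,
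\]
where $\tw_j$ is the tower function of height $j$. The earlier bound of Fan and Lin had $c_k\Delta\log\log\Delta$ at the top of the tower and required $n\ge2^\Delta$.
\end{abstract}

\section{Introduction}

The Ramsey number $r(H)$ of a $k$-uniform hypergraph, or $k$-graph, $H$ is the least $N$ for which no red/blue coloring of the $k$-subsets of an $N$-set avoids a monochromatic copy of $H$. Put $\tw_1(x)=x$ and $\tw_{j+1}(x)=2^{\tw_j(x)}$. For cliques and $k\ge3$, the classical results of Erd\H{o}s, Hajnal and Rado (see~\cite{GRS}) place $r(K_n^{(k)})$ between $\tw_{k-1}(c_kn^2)$ and $\tw_k(C_kn)$.

Sparse graphs behave very differently. Chv\'atal, R\"odl, Szemer\'edi and Trotter~\cite{CRST} showed that $r(H)\le C(\Delta)n$ for every graph $H$ with $n$ vertices and maximum degree $\Delta$. The best constant is $2^{\Theta(\Delta)}$. The lower bound is due to Graham, R\"odl and Ruci\'nski~\cite{GRR}, and the upper bound was recently proved by Dragani\'c and Sudakov~\cite{DS}.

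Linear bounds for hypergraphs were first obtained in~\cite{CFKO,NORS}. The upper bound $\tw_k(O_k(\Delta))n$ was proved by Conlon, Fox and Sudakov~\cite{CFS09} for $k\ge4$ and in~\cite{DS} for $k=3$. Brada\v{c}, Hunter and Sudakov~\cite{BHS} matched it with four colors. For two colors, Fan and Lin~\cite{FL} study the following question, which goes back to~\cite{CFS09}.

\begin{problem}\label{problem}
Fix $k\ge3$. Is there $c>0$ such that, for each $\Delta$ and all large $n$, some $n$-vertex $k$-graph $H$ of maximum degree at most $\Delta$ has $r(H)\ge\tw_k(c\Delta)n$?
\end{problem}

They proved the lower bound $\tw_{k-1}(c_k\Delta\log\log\Delta)n$ for large $\Delta$ and $n\ge2^\Delta$. We raise the top of this tower by a power of $\Delta$. Throughout,
\[
        \gamma=\frac{1+\sqrt2}{2}=1.2071\ldots.
\]
Most of the work is in uniformity three.

\begin{theorem}\label{thm:three}
Let $\varepsilon>0$. If $\Delta$ is sufficiently large and $n\ge\Delta^2$, then some $3$-graph $H$ with $n$ vertices and maximum degree at most $\Delta$ satisfies $r(H)\ge2^{\Delta^{\gamma-\varepsilon}}n$.
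\end{theorem}

The construction can be stepped up with no loss in the exponent.

\begin{theorem}\label{thm:main}
Let $k\ge3$ and $\varepsilon>0$. If $\Delta\ge\Delta_0(k,\varepsilon)$ and $n\ge\Delta^2$, then some $k$-graph $H$ with $n$ vertices and maximum degree at most $\Delta$ satisfies
\[
        r(H)\ge\tw_{k-1}\bigl(\Delta^{\gamma-\varepsilon}\bigr)\,n.
\]
\end{theorem}

The main new ingredient is a coloring of triples of binary strings whose coordinates are grouped into blocks indexed by vector-valued polynomials. Several other ingredients are borrowed. Coloring by first differences is the stepping-up method of Erd\H{o}s and Hajnal. Variants governed by an auxiliary graph on the coordinates appear in~\cite{CFS10,CFG}. Inside a block we adapt the coloring of Conlon, Fox and Sudakov~\cite{CFS10}, which labels pairs by random vertices of a Ramsey graph. Playing a sparse random hypergraph against a blow-up goes back to~\cite{GRR}, and using a small clique to exclude the other color follows~\cite{FL}. Our passage to higher uniformity is a version of the expander argument of~\cite{BFS,BHS}. All the statements we need are proved below, apart from standard concentration inequalities.

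Section~\ref{sec:colorings} defines the colorings. Section~\ref{sec:lemmas} bounds their monochromatic structures and constructs the sparse hypergraphs. The theorems are deduced in Section~\ref{sec:proofs}.

\section{Stepping up and colorings}\label{sec:colorings}

Logarithms are binary, bits are added modulo $2$, and inessential roundings are omitted. Fix $k\ge3$ and integers $J\ge1$ and $I\ge J+2$. For a large integer $h$, let $f$ be the least power of two with $f\ge h^2$, and put $q=f^h$. Asymptotic notation refers to $h\to\infty$, and implied constants may depend on $k,I,J$. Thus $f=q^{o(1)}$ and $\log q=o(f)$. Set
\begin{gather*}
 K=q^{J(J+5)/2+1},\qquad R=q^{I(I+1)/2+1},\qquad p=2^{\sqrt{\log q}},\\
 a=R^2K,\qquad A=aq,\qquad g=R^2q,\qquad m=qKg,\qquad d=R^2K^2q^5.
\end{gather*}
We shall use $R\ge K$, $Kg=aq$ and $d=K^2gq^4=aKq^5$.

Binary strings indexed by an ordered set are ordered lexicographically. For distinct strings $x,y$, let $\delta(x,y)$ be the \emph{first} position where they differ. Write $x|yz$ if $\delta(x,y)=\delta(x,z)<\delta(y,z)$. Any three distinct strings can be written in this way, with $x$ uniquely determined.

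The \emph{tree} of a set $X$ of strings has as its nodes the $|X|-1$ longest common prefixes of pairs from $X$, ordered by extension. The \emph{position} of a node is the first position after the prefix. Everything below the node lies on its side $0$ or side $1$, according to the bit in this position.

\medskip
\noindent\textbf{Blocks.}
Let $\F$ be the field with $f$ elements and let $E=\F^{Ih}$. For $0\le j\le I$, let $E_j\subseteq E$ consist of the vectors whose last $jh$ coordinates vanish. Let $T$ be the set of polynomials
\[
        t(X)=c_0+c_1X+\dots+c_{J-1}X^{J-1},\qquad c_j\in E_j,
\]
so that $|T|=q^{IJ-J(J-1)/2}$. Put $Z(t,t')=\{\zeta\in\F:t(\zeta)=t'(\zeta)\}$. This set has fewer than $J$ elements if $t\ne t'$. For $j\le I$,
\begin{equation}\label{eq:flag}
 |Z(t,t')|\ge j\quad\Longrightarrow\quad t(\zeta)-t'(\zeta)\in E_j\ \text{ for all }\zeta\in\F,
\end{equation}
because modulo $E_j$ the polynomial $t-t'$ has degree less than $j$ and has $j$ roots.

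Order $T$ arbitrarily and order the set of \emph{positions} $\Omega=T\times[a]$ lexicographically. The position $(t,i)$ lies in \emph{block} $t$. Put $V_3=\{0,1\}^\Omega$ and $\Sigma=\{0,1\}^a$. The restriction $x_t\in\Sigma$ of $x\in V_3$ to block $t$ is its \emph{symbol} there.

Lemma~\ref{lem:blocks} will provide
\begin{itemize}
\item linear maps $L_{\omega,1},\dots,L_{\omega,f}:E\to\F^h$ for each $\omega\in\Omega$, applied to polynomials coefficientwise;
\item a set $\mathcal R$ of pairs $(\omega,\omega')$ with $\omega$ in an earlier block than $\omega'$;
\item a function $\rho:T\times2^{\F}\to\{0,1\}$.
\end{itemize}
For $\omega$ in block $t$ and $\omega'$ in a later block $t'$, say that $\omega$ \emph{dominates} $\omega'$, written $\omega\to\omega'$, if $(\omega,\omega')\in\mathcal R$ and $L_{\omega,\nu}t=L_{\omega,\nu}t'$ for some $\nu$. Put
\[
        \sigma(t,t')=\rho\bigl(t,Z(t,t')\bigr).
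\]
Lemma~\ref{lem:symbols} will provide colorings $\psi:\binom\Sigma3\to\{\text{red},\text{blue}\}$ and $\xi:\binom\Sigma2\to\{0,1\}$.

\medskip
\noindent\textbf{The base coloring.}
Let $x|yz$ be a triple in $V_3$, with $\omega=\delta(x,y)$ in block $t$ and $\omega'=\delta(y,z)$ in block $t'$. If $t=t'$, then $x_t,y_t,z_t$ are distinct, and we set $\phi^{(3)}(xyz)=\psi(x_ty_tz_t)$. If $t\ne t'$, then $\phi^{(3)}(xyz)$ is blue when
\begin{equation}\label{eq:blue}
        \omega\not\to\omega'\quad\text{and}\quad y(\omega)=\sigma(t,t')+\xi(y_{t'}z_{t'}),
\end{equation}
and red otherwise.

\medskip
\noindent\textbf{Higher uniformities.}
For $\ell\ge4$ let $V_\ell=\{0,1\}^{V_{\ell-1}}$, so that $|V_k|=\tw_{k-1}(|\Omega|)$. Given $x_1<\dots<x_\ell$ in $V_\ell$, put $\delta_i=\delta(x_i,x_{i+1})$. Consecutive $\delta_i$ are distinct and their minimum is attained once. Define
\[
\phi^{(\ell)}(\{x_1,\dots,x_\ell\})=
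\begin{cases}
\phi^{(\ell-1)}(\{\delta_1,\dots,\delta_{\ell-1}\})&\text{if }\delta_1,\dots,\delta_{\ell-1}\text{ is monotone},\\
\text{red}&\text{if the minimum is at an index in }\{2,\dots,\ell-2\},\\
\text{blue}&\text{otherwise}.
\end{cases}
\]
Complementing all bits reverses the sequence $(\delta_i)$, so it preserves $\phi^{(\ell)}$ for $\ell\ge4$.

The \emph{$\beta$-blow-up} of $\phi^{(k)}$ is the following coloring of the $k$-subsets of $V_k\times[\lfloor\beta\rfloor]$. A $k$-set with distinct first coordinates receives their color under $\phi^{(k)}$, and every other $k$-set is blue.

\section{Technical lemmas}\label{sec:lemmas}

We begin with the structure on the blocks.

\begin{lemma}\label{lem:blocks}
There is a constant $C=C(I,J)$ such that, for large $h$, the maps $L_{\omega,\nu}$, the set $\mathcal R$ and the function $\rho$ can be chosen with the following properties.
\begin{enumerate}
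\item[(i)] There are no two sets of $C$ positions such that every member of the first dominates every member of the second.
\item[(ii)] If $j+e\le I$, the kernels of any $e$ maps $L_{\omega,\nu}$ belonging to distinct positions have at most $q^{I-j-e+o(1)}$ common elements in $E_j$.
\item[(iii)] Let $\omega_1<\dots<\omega_n$ lie in distinct blocks $t_1,\dots,t_n$, and let $e_1,\dots,e_n$ be bits. If for all $i<j$ either $\omega_i\to\omega_j$ or $\sigma(t_i,t_j)=e_i$, then
\[
        n\le8C\max_{\zeta\in\F}\bigl|\{t_1(\zeta),\dots,t_n(\zeta)\}\bigr|.
\]
\item[(iv)] Let $0\le j<J$, and let $\omega_1<\dots<\omega_n$ lie in distinct blocks whose polynomials all agree on some $j$ points of $\F$. If none of these positions dominates another, then $n<q^{J-j+2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose the maps and $\rho$ uniformly at random, and put each eligible pair in $\mathcal R$ with probability $1/q$, all independently. Recall that $|\Omega|=q^{O(1)}=2^{o(f)}$. We show that each property holds with probability $1-o(1)$.

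Property (i) fails with probability at most $|\Omega|^{2C}q^{-C^2}$, which is $o(1)$ for a suitable $C$.

For (ii), put $n_0=(I-j-e)h$ and $n_1=\lceil h^{2/3}\rceil$. The space $E_j$ has at most $4f^{(n_0+n_1)(eh-n_1)}$ subspaces of dimension $n_0+n_1$. Each lies in $e$ given kernels with probability $f^{-(n_0+n_1)eh}$. So the common kernel has dimension at least $n_0+n_1$ with probability at most $4f^{-h^{4/3}}$. There are only $f^{O(h)}$ choices of maps, and $f^{n_1}=q^{o(1)}$.

For (iii), fix the maps and $\mathcal R$ so that (i) holds. Fix positions and bits for which $n>8Cu$, where $u$ is the maximum in the statement. Given $\zeta$, call $j>i$ a \emph{witness} for $i$ if $t_i(\zeta)=t_j(\zeta)$ and $\omega_i\not\to\omega_j$. Among the indices with a given value $t_i(\zeta)$, those without a witness each dominate all the later ones. By (i) there are fewer than $2C$ of them. Hence at least $3nf/4$ pairs $(i,\zeta)$ have a witness $j$. For each such pair, the hypothesis of (iii) requires $\rho(t_i,Z(t_i,t_j))=e_i$. Since $\zeta\in Z(t_i,t_j)$ and this set has fewer than $J$ elements, at least $3nf/(4J)$ distinct values of $\rho$ are prescribed. The failure probability is therefore at most $\sum_{n\ge1}(2|\Omega|)^n2^{-3nf/(4J)}=o(1)$.

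For (iv), fix such a sequence with $n=q^{J-j+2}$ and blocks $t_1,\dots,t_n$. For any linear $L:E\to\F^h$, the polynomials $Lt_i$ have degree less than $J$ and are prescribed at $j$ points, so at most $q^{J-j}$ of them are distinct. Call $i$ \emph{crowded for $L$} if $Lt_i=Lt_{i'}$ for at least $fq$ indices $i'>i$. All but at most $fq^{J-j+1}\le n/4$ indices are crowded for $L$. Thus at least $n/2$ indices are crowded for at least half of all linear maps. For such an $i$, the probability that $\omega_i$ dominates no later term is at most
\[
        2^{-f}+(1-1/q)^{fq}\le2^{1-f}.
\]
These events are independent for different $i$, and $|\Omega|^n2^{(1-f)n/2}=o(1)$.
\end{proof}

Monochromatic cliques will give rise to trees of the following two kinds.

\begin{definition}
A \emph{labelled tree} is a rooted tree in which every node has at most one child on each of two sides, $0$ and $1$. Every node $v$ carries a position $\omega_v$, in a block $t_v$, and a bit $b_v$. Positions increase strictly away from the root. Paths always run away from the root, and a \emph{component} is a maximal connected set of nodes in one block. A node $u$ \emph{misroutes} a descendant $v$ in a later block if $v$ does not lie on side $\sigma(t_u,t_v)+b_v$ of $u$.

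The tree is \emph{admissible} if $\omega_u\to\omega_v$ whenever $u$ misroutes $v$, every component has fewer than $2K$ nodes, and every path has at most $p$ nodes in each block. It is \emph{strict} if every component is a single node and no node misroutes or dominates a descendant.
\end{definition}

\begin{lemma}\label{lem:few}
An admissible tree meeting at most $M$ blocks has at most $K(Mp)^{O(1)}$ nodes.
\end{lemma}

\begin{proof}
Every path has at most $Mp$ nodes. Call a component \emph{large} if it has at least $4^C$ nodes. A large component, in block $t$ say, contains a path with $2C$ nodes, and hence $C$ nodes with distinct positions and a common bit $b$. A proper ancestor of the component misroutes either all of these nodes or none. By Lemma~\ref{lem:blocks}(i), fewer than $C$ ancestors misroute them. The top node of the component is determined by $t$, $b$, its depth and the depths of these ancestors. So there are $(Mp)^{O(1)}$ large components. Deleting them removes $K(Mp)^{O(1)}$ nodes and leaves $K(Mp)^{O(1)}$ connected pieces. It remains to show that each piece has $(Mp)^{O(1)}$ nodes.

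A \emph{$1$-tower} is a node $v$, and its \emph{type} is $(t_v,b_v)$. A \emph{$(j+1)$-tower} consists of a node $v$ and two $j$-towers of the same type, lying below $v$ on opposite sides and in later blocks. Its type is $(t_v,b_v)$ followed by their type. Thus all nodes on one level of a tower have the same block and bit.

A piece with $N$ nodes has at least $N/(2M^2p)$ leaves of one type. Suppose it has $N'\ge2\cdot4^C$ $j$-towers of one type with pairwise incomparable roots. Keep $N''\ge N'/4^C$ of them with roots in distinct components. Exactly $N''-1$ nodes have kept roots on both sides, and they lie in earlier blocks than these roots. At least $(N''-1)/(Mp)$ of these nodes have no other such node below them, and so are pairwise incomparable. Taking the most frequent block and bit gives at least $N'/(4^{C+1}M^2p)$ $(j+1)$-towers of one type with incomparable roots. Hence a piece with more than a suitable constant power of $Mp$ nodes contains a $4^C$-tower.

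Let $v_1$ be the root of this tower. For each lower level, $v_1$ misroutes all the nodes of that level on one of its sides. Choose a side that is misrouted for at least half of the lower levels, and retain only these levels. Let $v_2$ be a node on that side in the first retained level, and repeat. We obtain $v_1,\dots,v_{2C}$, each of which misroutes, and therefore dominates, all the later ones. This contradicts Lemma~\ref{lem:blocks}(i).
\end{proof}

The next lemma is the source of the polynomial gain.

\begin{lemma}\label{lem:trees}
An admissible tree has at most $Kq^{I(I+1)/2+o(1)}$ nodes. A strict tree has at most $q^{J(J+5)/2+o(1)}$ nodes.
\end{lemma}

\begin{proof}
A \emph{box} $B$ is specified by $t^*\in T$, a set $Z\subseteq\F$ and a set $D$ of maps $L_{\omega,\nu}$ belonging to distinct positions. It consists of all $t\in T$ that agree with $t^*$ on $Z$ and satisfy $Lt=Lt^*$ for all $L\in D$. Its \emph{rank} is $|Z|+|D|$. By~\eqref{eq:flag} and Lemma~\ref{lem:blocks}(ii),
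\begin{equation}\label{eq:values}
 |\{t(\zeta):t\in B\}|\le q^{I-r+o(1)}\qquad\text{for all }\zeta\in\F,\text{ if $B$ has rank }r\le I.
\end{equation}
Say that a pair $(B,b)$ \emph{covers} a node $v$ if $t_v\in B$ and $b_v=b$. A tree is \emph{$r$-covered} if there is a list of at most $2(2f)^r$ pairs $(B,b)$ that together cover all nodes outside the block of the root. Here each $B$ must have rank $r$, and its maps must belong to positions preceding that of the root. For strict trees we also require $D=\varnothing$. Every tree is $0$-covered, and for $r\le I$ the list has $q^{o(1)}$ entries. If the list is empty, the tree is a single component.

Consider an $r$-covered admissible or strict tree with a nonempty list. For a listed pair $(B,b)$ and any node $u$, put
\[
        Z_u=\{\zeta\in Z:t_u(\zeta)=t^*(\zeta)\},
\]
and call $\rho(t_u,Z_u)+b$ the \emph{default side} of $u$. The \emph{default path} of the pair starts at the root and follows default sides for as long as possible. We claim that every subtree $\tau$ hanging from the union of the default paths is $(r+1)$-covered.

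Fix $(B,b)$, and let $u$ be the last node of its default path that is an ancestor of $\tau$. Then $\tau$ does not lie on the default side of $u$. Let $v$ be a node of $\tau$ that is covered by $(B,b)$ and is outside the block of the root of $\tau$. Its block is later than $t_u$, and $Z(t_u,t_v)\cap Z=Z_u$. There are two cases.
\begin{itemize}
\item If $Z(t_u,t_v)\ne Z_u$, then $t_v(\zeta)=t_u(\zeta)$ for some $\zeta\in\F\setminus Z$.
\item If $Z(t_u,t_v)=Z_u$, then $u$ misroutes $v$. This cannot happen in a strict tree. In an admissible tree it gives $L_{\omega_u,\nu}t_v=L_{\omega_u,\nu}t_u$ for some $\nu$.
\end{itemize}
So $t_v$ lies in one of at most $2f$ boxes of rank $r+1$, which depend only on $B$ and $u$. Every node of $\tau$ outside the block of its root is covered by some listed pair, and the claim follows.

Let $N_r$ be the largest size of an $r$-covered admissible tree. On any path of such a tree, select one node from each block met by the path, other than the block of the root. The selected nodes covered by a given pair $(B,b)$ satisfy the hypothesis of Lemma~\ref{lem:blocks}(iii), where $e_i$ is $b$ plus the side taken by the path. By~\eqref{eq:values}, and since $p=q^{o(1)}$, the path has at most $q^{I-r+o(1)}$ nodes. The claim now gives
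\[
        N_r\le q^{I-r+o(1)}(K+N_{r+1})\qquad(0\le r<I).
\]
A polynomial in $T$ is determined by $J$ of its values, so a box of rank $I$ has $q^{o(1)}$ members. Lemma~\ref{lem:few} yields $N_I\le Kq^{o(1)}$, and the first bound follows.

Now let $N_r$ refer to strict trees. For $r<J$, Lemma~\ref{lem:blocks}(iv) bounds every path by $q^{J-r+2+o(1)}$, so $N_r\le q^{J-r+2+o(1)}(1+N_{r+1})$. A box with $|Z|=J$ is a single polynomial. Two nodes of a strict tree cannot have the same block and bit, since they would be incomparable and their last common ancestor would misroute one of them. Thus $N_J\le q^{o(1)}$. The second bound follows because $\sum_{r=0}^{J-1}(J-r+2)=J(J+5)/2$.
\end{proof}

We turn to the colorings inside a block. Whenever we speak of the value of $\psi$ or $\xi$ on a tuple, it is part of the assertion that its entries are distinct.

\begin{lemma}\label{lem:symbols}
For large $h$, the colorings $\psi$ and $\xi$ can be chosen as follows.
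\begin{enumerate}
\item[(i)] Every red clique of $\psi$ has fewer than $2K$ elements, and every path in its tree has at most $p$ nodes.
\item[(ii)] Let $x,y,z$ be independent samples from a probability distribution on $\Sigma$. If all atoms are at most $1/(4g)$, then $\psi(xyz)$ is red with probability at least $1/(3qg)$.
\item[(iii)] If all atoms are at most $1/(4A)$, then $\psi(xyz)$ is red with probability at least $1/(3q)$, and $\xi(yz)$ takes each of its two values with probability at least $1/30$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use two auxiliary graphs, both obtained by first moment calculations. The random graph $G(a,p^{-1/2})$ gives a graph $\Gamma$ on $[a]$ with independence number at most $p$ and clique number $O(\sqrt{\log q})$. For $Q=2^{K/4}$, the random graph $G(Q,1/2)$ gives a graph $\Lambda$ on $[Q]$ with at least $Q^2/5$ edges, no clique of size $K$, and an edge between any two disjoint $K$-sets. In particular, for any $K$ vertices of $\Lambda$, fewer than $2K$ vertices are adjacent to none of them.

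Call a triple $x|yz$ in $\Sigma$ \emph{soft} if $\delta(x,y)$ and $\delta(y,z)$ are nonadjacent in $\Gamma$. Give each ordered pair $(x,y)$ an independent uniform label $\lambda(x,y)\in[Q]$. Let $\psi(xyz)$ be red if $x|yz$ is soft and $\lambda(x,y)$ is adjacent to $\lambda(x,z)$ in $\Lambda$, and blue otherwise. Choose $\xi$ uniformly at random.

In the tree of a red clique, the positions on any path are independent in $\Gamma$. If $x$ lies on one side of the root, the labels $\lambda(x,y)$ with $y$ on the other side are distinct and form a clique in $\Lambda$. This proves (i).

If a set has no soft triple, the positions on any path of its tree form a clique in $\Gamma$, so the set has at most $2^{O(\sqrt{\log q})}$ elements. By averaging, there is $\eta=q^{-o(1)}$ such that every set $S\subseteq\Sigma$ with $|S|\ge g$ has at least $\eta|S|^3$ soft triples. We show that, with probability $1-o(1)$,
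\begin{enumerate}
\item[(a)] every $g$-set has at least $g^2/q$ red triples;
\item[(b)] every $A$-set has at least $A^3/q$ red triples, and at least $A^2/7$ pairs with each value of $\xi$.
\end{enumerate}

Fix a $g$-set $S$. For $x\in S$, let $G_x$ be the graph of pairs $yz$ in $S$ such that $x|yz$ is soft. At least $\eta g$ elements $x$ have $e(G_x)\ge\eta g^2/2$. Call such an $x$ \emph{poor} if at most $\eta g/8$ edges of $G_x$ form a red triple with $x$.

To bound the probability that $x$ is poor, reveal the labels $\lambda(x,y)$ in order. The probability that at least $\eta g/8$ of them repeat an earlier label is at most $2^g(g/Q)^{\eta g/8}$. Suppose there are fewer repeats and $x$ is poor. Delete the repeats and one end of each red edge. This leaves a set $S'$ with distinct labels that spans at least $\eta g^2/4$ edges of $G_x$, none of them red. For a fixed $S'$ spanning this many edges, at least $\eta g/4-K\ge\eta g/8$ of its vertices have at least $K$ earlier neighbors in $S'$. Each of them must receive one of fewer than $2K$ labels. Altogether, $x$ is poor with probability at most
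\[
        2^g(g/Q)^{\eta g/8}+2^g(2K/Q)^{\eta g/8}\le2^{-\eta Kg/40},
\]
independently for different $x$. If $S$ has fewer than $g^2/q$ red triples, then at least $\eta g/2$ elements are poor. Since $Kg=aq$, property (a) fails with probability at most $2^{ag}\,2^g\,2^{-\eta^2Kg^2/80}=o(1)$.

In an $A$-set, the expected number of red triples is at least $\eta A^3/3$. This number depends on at most $A^2$ labels, each of which changes it by at most $A$. By the bounded differences inequality, it is less than $A^3/q$ with probability at most $\exp(-\eta^2A^2/18)$. By Chernoff's inequality, the condition on $\xi$ fails with probability $\exp(-\Omega(A^2))$. There are at most $2^{A^2/q}$ sets, so (b) follows.

For (ii), take $2g$ independent samples. The expected number of equal pairs is at most $g/2$, so with probability at least $1/2$ there are at least $g$ distinct values. By (a), the probability in (ii) is at least $g^2/\bigl(2q\binom{2g}3\bigr)\ge1/(3qg)$. The same argument with $2A$ samples and (b) gives (iii).
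\end{proof}

From now on, all the objects in Lemmas~\ref{lem:blocks} and~\ref{lem:symbols} are fixed. A \emph{block prefix} is a prefix consisting of whole blocks, possibly none.

\begin{lemma}\label{lem:cliques}
For large $h$, the coloring $\phi^{(3)}$ has the following properties.
\begin{enumerate}
\item[(i)] There is no red clique of size $RK$.
\item[(ii)] Suppose $x^-,x^+,y,z$ agree before block $t$, that $y\ne z$, and that $x^-_t<y_t=z_t<x^+_t$. Then $x^-yz$ or $x^+yz$ is red.
\item[(iii)] Let $x^1<\dots<x^P$ be a blue clique, and let $\Pi_j$ be the longest common block prefix of $x^j$ and $x^{j+1}$. Then $\Pi_j\ne\Pi_{j+1}$ for fewer than $K$ indices $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Consider the tree of a red clique. For a node $v$ in block $t$, choose members $y,z$ on its two sides and put $b_v=\xi(y_tz_t)+1$. Suppose $u$ misroutes $v$, and take a member $x$ on the other side of $u$. The red triple $x|yz$ satisfies the equation in~\eqref{eq:blue}, so $\omega_u\to\omega_v$. Each component is the tree of a set of symbols forming a red clique of $\psi$. By Lemma~\ref{lem:symbols}(i) the tree is admissible, and Lemma~\ref{lem:trees} applies.

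(ii) The string $y$ has bit $1$ at $\delta(x^-,y)$ and bit $0$ at $\delta(x^+,y)$. The right side of the equation in~\eqref{eq:blue} is the same for the two triples, so it fails for one of them.

(iii) The distinct prefixes $\Pi_j$ correspond to the components of the tree of the clique. Consider the members extending one such prefix, and their symbols in the next block. By (ii), only the least and the greatest symbol can occur more than once. Hence equal terms of the sequence $(\Pi_j)$ are consecutive. It also follows that contracting each component to its top node leaves at most one child on each side of every node. For a remaining node $v$ in block $t$, put $b_v=\xi(y_tz_t)$ with $y,z$ as in (i). By~\eqref{eq:blue}, the contracted tree is strict. By Lemma~\ref{lem:trees} it has at most $K$ nodes.
\end{proof}

We can now construct the sparse hypergraph that excludes the color blue.

\begin{lemma}\label{lem:random}
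Fix $\alpha\in(0,1]$. For large $h$ and all $n\ge d^2$, there is an $n$-vertex $3$-graph $G$ of maximum degree at most $6d$ with the following property. If $U\subseteq V(G)$ has size at least $\alpha n$ and all fibers of $\chi:U\to V_3$ have size at most $n/m$, then $\chi$ maps some edge of $G[U]$ to three distinct strings forming a red triple.
\end{lemma}

\begin{proof}
Constants in this proof may depend on $\alpha$. Put $P=100K$, $\kappa=qP$ and $s=\lfloor\alpha n/(2P)\rfloor$. Then $s=\Theta(n/K)$ and $s\ge aA$. Choose $dn$ ordered triples and $dn/\kappa^3$ ordered $\kappa$-tuples from $[2n]$, all entries being uniform and independent. Let $G_0$ consist of all $3$-sets contained in one of them. We claim that the following hold with probability $1-o(1)$. In each statement the named vertex sets are disjoint, and $\pi$ is an arbitrary map from $Y$ to $\Sigma$.
\begin{enumerate}
\item[(G1)] Any $P$ sets of size $s$ have a transversal that spans a clique.
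\item[(G2)] Let $|X^-|=|X^+|=s$. Let $Y_i,Y_i'$, for $i\le12g$, be sets whose union has size between $s/3$ and $s$, with $\sum_i|Y_i||Y_i'|\ge s^2/(200g)$. Then there are $x^\pm\in X^\pm$, an index $i$, and $y\in Y_i$, $z\in Y_i'$ such that $x^-yz$ and $x^+yz$ are edges.
\item[(G3)] If $s/3\le|Y|\le s$, and $\pi$ has at most $12A$ values and fibers of size at most $|Y|/(4g)$, then some edge in $Y$ has a red image under $\pi$.
\item[(G4)] If $|X|\ge\alpha n/100$, $s/3\le|Y|\le s$, and $\pi$ has fibers of size at most $|Y|/(4A)$, then for each bit $e$ there is an edge $xyz$ with $x\in X$, $y,z\in Y$ and $\xi(\pi(y)\pi(z))=e$.
\item[(G5)] If $|Y|\ge\alpha n/100$ and $\pi$ has fibers of size at most $|Y|/(4A)$, then some edge in $Y$ has a red image under $\pi$.
\end{enumerate}

Each instance holds as soon as one random triple or tuple has a certain form. If the expected number of these is $\mu$, the instance fails with probability at most $e^{-\mu}$. The relevant estimates are as follows.
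\[
\begin{array}{c|c|c|c}
 &\text{probability for one trial}&\mu&\log(\text{number of instances})\\\hline
\text{(G1)}&\Omega(1)&\Omega(nq^2)&O(n\log q)\\
\text{(G2)}&\Omega(1/g)&\Omega(sq)&O(s\log q)\\
\text{(G3)}&\Omega(1/(K^3qg))&\Omega(sq^3)&O(s\log q+aA)\\
\text{(G4)}&\Omega(1/K^2)&\Omega(asq^5)&O(n+as)\\
\text{(G5)}&\Omega(1/q)&\Omega(anq^4)&O(an)
\end{array}
\]
The last three rows use the random triples and Lemma~\ref{lem:symbols}(ii),(iii). The first two use the $\kappa$-tuples. A quarter of such a tuple misses a given set of size at least $s/3$ with probability $e^{-\Omega(q)}$, which gives the first row. For the second row, let $Y$ be the union of the sets $Y_i,Y_i'$, and require the four quarters to meet $X^-,X^+,Y,Y$, respectively. The first entries from $Y$ in the last two quarters are independent and uniform in $Y$. They form a suitable pair $y,z$ with probability at least $1/(200g)$. Since $aA\le s$ and $n=O(as)$, a union bound proves the claim.

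Fix such a $G_0$. It has at most $2dn$ edges. Deleting its $n$ vertices of largest degree leaves a $3$-graph $G$ of maximum degree at most $6d$.

Suppose that $U$ and $\chi$ violate the conclusion. Sort $U$ by $\chi$, take $2P$ consecutive intervals of size $s$, and keep every second one. Call these $U_1,\dots,U_P$, and let $U'$ be their union. As $n/m<s$, all images of $U_j$ are smaller than all images of $U_{j+1}$. By (G1) there is a blue clique $x^1<\dots<x^P$ with $x^j\in\chi(U_j)$.

With $\Pi_j$ as in Lemma~\ref{lem:cliques}(iii), call $j$ \emph{good} if $P/4<j\le3P/4$ and $\Pi_{j-4}=\dots=\Pi_{j+3}$. At least $50K-7K\ge P/3$ indices are good. Fix a good $j$, let $t$ be the block following $\Pi_j$, and put $\pi(v)=\chi(v)_t$. The strings $x^{j-4},\dots,x^{j+4}$ extend $\Pi_j$ and have strictly increasing symbols in block $t$. Therefore all images of $U_{j-3}\cup U_j\cup U_{j+3}$ extend $\Pi_j$, and
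\begin{equation}\label{eq:sandwich}
        \pi(x^-)<\pi(y)<\pi(x^+)\qquad\text{for }x^-\in U_{j-3},\ y\in U_j,\ x^+\in U_{j+3}.
\end{equation}

\emph{Step 1: there is $Y^j\subseteq U_j$ with $|Y^j|\ge s/3$ on which $\pi$ has fibers of size at most $|Y^j|/(4A)$.}
Call a fiber of $\pi$ in $U_j$ \emph{heavy} if it has size greater than $s/(12g)$, \emph{light} if it has size at most $s/(12A)$, and \emph{medium} otherwise.

Suppose the heavy fibers cover at least $s/3$ vertices. There are at most $12g$ of them. Since $n/m\le s/(36g)$, each splits into two parts $Y_i,Y_i'$ with disjoint images under $\chi$, each containing at least a third of it. Then
\[
        \sum_i|Y_i||Y_i'|\ge\frac29\cdot\frac s3\cdot\frac{s}{12g}\ge\frac{s^2}{200g}.
\]
Apply (G2) with $X^\pm=U_{j\pm3}$. By~\eqref{eq:sandwich} and Lemma~\ref{lem:cliques}(ii), one of the two resulting edges has a red image, a contradiction. If the medium fibers cover at least $s/3$ vertices, then (G3) applied to their union gives an edge with a red image. So the light fibers cover at least $s/3$ vertices, and we let $Y^j$ be their union.

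\emph{Step 2: more than nine tenths of the vertices of $U'$ have images extending $\Pi_j$.}
Suppose that $\chi(x)$ does not extend $\Pi_j$, and let $\omega$ be the first position where they differ, in block $t_0$ say. By~\eqref{eq:blue}, the image of $xyz$ is red whenever $y,z\in Y^j$ and $\xi(\pi(y)\pi(z))$ equals
\[
        e(x)=\Pi_j(\omega)+\sigma(t_0,t)+1.
\]
If there were at least $|U'|/10$ such vertices $x$, then at least $\alpha n/100$ of them would have the same bit $e(x)$. This contradicts (G4).

\emph{Step 3: all good indices have the same prefix.}
Otherwise, by Step~2, there are good $j,j'$ such that $\Pi_{j'}$ properly extends $\Pi_j$. All strings extending $\Pi_{j'}$ have the same symbol in the block following $\Pi_j$. Hence they cannot include both an image from $U_1\cup\dots\cup U_{j-3}$ and an image from $U_{j+3}\cup\dots\cup U_P$. Each of these unions contains more than a fifth of $U'$, which contradicts Step~2 for $j'$.

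Finally, let $Y$ be the union of the sets $Y^j$ over all good $j$. By Step~3, all its images extend one block prefix. By Step~1, $|Y|\ge Ps/9\ge\alpha n/100$, and the symbol map $\pi$ for the next block has fibers of size at most $|Y|/(4A)$ on $Y$. Now (G5) gives an edge with a red image, a contradiction.
\end{proof}

The last lemma reduces the uniformity and applies to both colors. Call a graph \emph{$\beta$-joined} if there is an edge between any two disjoint vertex sets of size at least $\beta$. We use the following standard fact.
\begin{quote}
$(*)$ For $0<\theta\le1/2$ and $n\ge1/\theta$, there is a connected $\theta n$-joined graph on $n$ vertices with maximum degree $O(\theta^{-1}\log(1/\theta))$.
\end{quote}
To see this, choose $Dn$ random pairs from $[2n]$. There are at most $(2e/\theta)^{4\theta n}$ pairs of disjoint $\lceil\theta n\rceil$-sets, and each receives no edge with probability at most $\exp(-D\theta^2n/4)$. So $D=O(\theta^{-1}\log(1/\theta))$ suffices. Now delete the $n$ vertices of largest degree and add a spanning path.

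\begin{definition}
Let $F$ and $G_2$ be graphs and $G_3$ a $3$-graph, all on a set $V$. For $\ell\ge3$, the edges of $H_\ell=H_\ell(F,G_2,G_3)$ are the $\ell$-sets obtained from an edge of $G_2$ or $G_3$ by repeatedly adding a vertex with an $F$-neighbor in the current set. For $U\subseteq V$ and a color $c$, a map $\chi:U\to V_\ell$ is \emph{$c$-colored} if every edge of $H_\ell[U]$ with distinct images has an image of color $c$.
\end{definition}

If $F$ has bounded degree, then $H_k$ has maximum degree $O(\Delta(G_2)+\Delta(G_3))$.

\begin{lemma}\label{lem:descent}
Let $|V|=n$, $\theta=100^{-k-2}/k$ and $0<\beta\le3^{-k}\theta n$. Suppose that $F$ is $\theta n$-joined and $G_2$ is $\beta$-joined. If there is a $c$-colored map $V\to V_k$ with fibers of size at most $\beta$, then there are $U\subseteq V$ with $|U|\ge100^{-k}n$ and a $c$-colored map $U\to V_3$ with fibers of size at most $3^k\beta$.
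\end{lemma}

\begin{proof}
Let $4\le\ell\le k$. Suppose $|U|\ge100^{-k}n$ and $\chi:U\to V_\ell$ is $c$-colored, with fibers of size at most $\beta'$, where $\beta\le\beta'\le\theta n$. It suffices to find $U'\subseteq U$ with $|U'|\ge|U|/100$ and a $c$-colored map $U'\to V_{\ell-1}$ with fibers of size at most $3\beta'$.

Start with $U_0=U$. Let $\omega_i\in V_{\ell-1}$ be the first position where the images of $U_i$ do not all agree, and split $U_i$ according to the bit at $\omega_i$. Let $U_{i+1}$ be a larger part and $D_i$ the other. Then $\omega_0<\omega_1<\cdots$. Run this process for three phases, each ending as soon as the current set has at most half the size it had at the start of the phase. A phase retains more than a quarter of the vertices. So the final set $W$ has size more than $|U|/64$, and the process cannot stop early, as $\beta'<|U|/64$.

In each phase, at least $|U|/64$ vertices are discarded in sets $D_i$ with a common bit at $\omega_i$. Two phases have the same such bit. After complementing all strings if necessary, we may assume it is $0$. Let $X$ and $Y$ be the unions of these sets $D_i$ in the earlier and the later of the two phases.

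Choose $W_1,\dots,W_k\subseteq W$, each of size at least $\theta n$, with pairwise disjoint images. This is possible since $|W|\ge2k\theta n$. Let $U'$ consist of the vertices of $Y$ that have an $F$-neighbor in each of $X,W_1,\dots,W_k$. Then $|U'|\ge|U|/64-(k+1)\theta n\ge|U|/100$. Define $\chi'(y)=\omega_i$ for $y\in U'\cap D_i$.

Suppose $|U'\cap D_i|\ge3\beta'$. This set splits into two parts of size at least $\beta'$ with disjoint images, so it contains an edge $yz$ of $G_2$ with $\chi(y)<\chi(z)$. We extend $yz$ in two ways to an edge of $H_\ell[U]$ with distinct images. First add $F$-neighbors of $y$ from $W_1,\dots,W_{\ell-2}$. The resulting $\delta$-sequence has its minimum $\omega_i$ at the second index, so the image is red. Next, add instead $F$-neighbors of $y$ from $X,W_1,\dots,W_{\ell-3}$. Now the minimum is $\delta_1$, and $\delta_2>\delta_3=\omega_i$, so the image is blue. This is impossible for a $c$-colored map. Hence the fibers of $\chi'$ have size less than $3\beta'$.

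Finally, let $e$ be an edge of $H_{\ell-1}[U']$ on which $\chi'$ is injective. Adding an $F$-neighbor from $W_1$ gives an edge of $H_\ell[U]$ with distinct images. Its $\delta$-sequence is $\chi'(e)$ in increasing order. Thus $\chi'(e)$ has color $c$.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\noindent\textbf{Proof strategy.}
The hypergraph $H$ is a union of two parts, one for each color. Red is excluded by a clique on $RK$ vertices, whose degree is less than $(RK)^2\le d$. Blue is excluded by the random hypergraph of Lemma~\ref{lem:random}, whose degree is $O(d)$. The strings have length $|\Omega|=a|T|$, which is about $d\cdot|T|/K$. The gain over a bound of the form $2^{O(d)}n$ therefore comes from the fact that a blue clique branches at no more than $K$ block prefixes, while there are $|T|$ blocks. For $k\ge4$ we extend the edges of both parts along a bounded-degree graph and apply Lemma~\ref{lem:descent}.

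\medskip
We first choose the parameters. By their definitions,
\[
        |\Omega|=q^{I^2+IJ+I+3J+3},\qquad dq=q^{I^2+J^2+I+5J+10}.
\]
Take $J=\lfloor(\sqrt2-1)I\rfloor$. As $I\to\infty$, the ratio of the two exponents tends to
\[
        \frac{1+(\sqrt2-1)}{1+(\sqrt2-1)^2}=\gamma.
\]
Given $\varepsilon\in(0,1)$, fix $I$ so that $I\ge J+2\ge3$ and this ratio exceeds $\gamma-\varepsilon/2$. Given a large $\Delta$, let $h$ be the largest integer with $dq\le\Delta$. Increasing $h$ by one multiplies $\log q$ by $1+o(1)$, so $\Delta=(dq)^{1+o(1)}$. Hence $|\Omega|\ge2\Delta^{\gamma-\varepsilon}$. Since $m\le\Delta$, for all $n\ge\Delta^2$ we obtain
\begin{equation}\label{eq:size}
        |V_k|\cdot\Bigl\lfloor\frac{n}{3^km}\Bigr\rfloor
        \ge\tw_{k-1}\bigl(2\Delta^{\gamma-\varepsilon}\bigr)\frac{n}{2\cdot3^k\Delta}
        \ge\tw_{k-1}\bigl(\Delta^{\gamma-\varepsilon}\bigr)\,n.
\end{equation}
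Put $\beta=n/(3^km)$. In both proofs it is enough to find $H$ with no monochromatic copy in the $\beta$-blow-up of $\phi^{(k)}$.

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Let $G$ be given by Lemma~\ref{lem:random} with $\alpha=1$. Form $H$ by adding a clique on $RK$ of its vertices. The maximum degree is at most $6d+(RK)^2\le\Delta$.

In a red copy of the clique, the first coordinates are distinct, because triples with a repeated first coordinate are blue. They would form a red clique of size $RK$ in $\phi^{(3)}$, contrary to Lemma~\ref{lem:cliques}(i). A blue copy of $G$ would project to a map $V(G)\to V_3$ with fibers of size at most $n/m$ under which no edge has a red image, contrary to Lemma~\ref{lem:random}. The theorem follows from~\eqref{eq:size}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $k\ge4$. Let $\theta$ be as in Lemma~\ref{lem:descent}.

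\medskip
\noindent\emph{The part excluding blue.}
Let $G_3$ be the $3$-graph on $[n]$ given by Lemma~\ref{lem:random} with $\alpha=100^{-k}$. By $(*)$, there are a $\theta n$-joined graph $F$ on $[n]$ of degree $O(1)$ and a $\beta$-joined graph $G_2$ on $[n]$ of degree $O(m\log m)=O(d)$. Put $H'=H_k(F,G_2,G_3)$. Its maximum degree is $O(d)$.

A blue copy of $H'$ projects to a blue-colored map $[n]\to V_k$ with fibers of size at most $\beta$. Lemma~\ref{lem:descent} turns this into a blue-colored map $U\to V_3$ with $|U|\ge\alpha n$ and fibers of size at most $n/m$. Since $G_3\subseteq H_3(F,G_2,G_3)$, this contradicts Lemma~\ref{lem:random}.

\medskip
\noindent\emph{The part excluding red.}
Take $V\subseteq[n]$ with $|V|=300^kRK$. Let $F'$ be a connected $\theta|V|$-joined graph on $V$ of degree $O(1)$. Let $G_2'$ and $G_3'$ be the complete graph and the complete $3$-graph on $V$, and put $H''=H_k(F',G_2',G_3')$. Its maximum degree is $O(R^2K^2)=O(d)$.

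Since $F'$ is connected, every pair in $V$ lies in an edge of $H''$. A red copy of $H''$ therefore projects to an injective red-colored map $V\to V_k$. Apply Lemma~\ref{lem:descent} with fiber bound $1$. We obtain a red-colored map to $V_3$, defined on at least $3^kRK$ vertices, with fibers of size at most $3^k$. As $G_3'$ is complete, its image is a red clique of size at least $RK$. This contradicts Lemma~\ref{lem:cliques}(i).

\medskip
The $k$-graph $H=H'\cup H''$ has $n$ vertices and maximum degree $O(d)$, which is at most $dq\le\Delta$ for large $\Delta$. It has no monochromatic copy in the blow-up, and~\eqref{eq:size} completes the proof.
\end{proof}

\section{Concluding remark}

Theorem~\ref{thm:main} improves the top of the tower and leaves its height unchanged, so it does not answer Problem~\ref{problem}. Dragani\'c and Sudakov~\cite[Theorem~1.7]{DS} proved that
\[
        r(H)\le2(\Delta+1)^{O(\Delta)}\,r\bigl(K_{8\Delta}^{(3)}\bigr)^2\,n
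\]
for every $n$-vertex $3$-graph $H$ of maximum degree at most $\Delta$. Consequently, an exponent larger than $2$ in Theorem~\ref{thm:three} would give $r(K_n^{(3)})\ge2^{n^{2+c}}$ for some $c>0$, far beyond the classical lower bound. The natural next question is whether $\gamma$ can be replaced by $2$. We have not been able to decide this, and we do not claim that $\gamma$ is optimal.

\end{document}
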